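# The K(π,1) Problem for Complements of Curves in Algebraic Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every finite connected 2-complex $Y$ we associate a curve $C$ in a smooth complex projective surface $X$. The group $\pi_1(Y)$ embeds in $\pi_1(X\setminus C)$, and $X\setminus C$ is aspherical if and only if $Y$ is. We first realize $Y\vee S^1$ as the complement of a line arrangement in a blown-up complex ball. We then place this arrangement in a compact arithmetic ball quotient and determine the second homotopy module of the resulting complement. It follows that no algorithm decides whether a smooth quasi-projective surface is a $K(\pi,1)$ space.

## 1. Introduction

**1.1.** The complement of a curve in $\mathbb C^2$ has the homotopy type of a finite 2-complex that can be written down. Libgober [L] obtained this complex from the braid monodromy. Cohen and Suciu [CS] made it explicit for line arrangements and identified it with the complex of the Randell–Arvola presentation.

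A basic question about any such complement is whether it is aspherical, that is, a $K(\pi,1)$ space. For arrangements, sufficient conditions were found by Deligne [D], Falk and Randell [FR], and Falk [F]. For totally geodesic divisors in negatively curved manifolds, there are the results of Allcock [A] and of Belegradek and Hruska [BeH].

For arbitrary finite 2-complexes, asphericity is undecidable, by a theorem of Collins and Miller [CM]. This does not settle the matter for smooth varieties, whose homotopy types are severely restricted by Hodge theory [Mo], [KM].

**1.2.** In this paper, we show that the $K(\pi,1)$ problem for complements of curves in smooth projective surfaces contains the asphericity problem for all 2-complexes. Given a finite connected 2-complex $Y$, Theorem 4.1 provides a surface $U=X\setminus C$ and a map $Y\to U$ such that
$$\pi_1(Y)\hookrightarrow\pi_1(U),\qquad \pi_2(U)\cong \mathbb Z\pi_1(U)\otimes_{\mathbb Z\pi_1(Y)}\pi_2(Y).$$
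Moreover, $U$ is aspherical exactly when $Y$ is. In Theorem 5.2, we deduce that asphericity of smooth quasi-projective surfaces is undecidable.

Our surfaces $X$ are blown-up ball quotients, and $C$ is not empty. We do not settle the decision problem for curves or line arrangements in $\mathbb C^2$, nor for closed surfaces.

**1.3.** The proof has a local and a global part. Suppose that the crossing point of two lines is blown up, and the exceptional curve is left in the complement. Then the two meridians become mutually inverse. A long chain of such crossings near the boundary of a ball acts as a single 2-cell, with an attaching map that we can prescribe. This realizes $Y\vee S^1$ in Section 3.

In Section 4, we translate the arrangement by a deep congruence subgroup. The translates meet in well-separated clusters. Each cluster is either a copy of the original configuration or has aspherical complement. The clusters are then assembled along points and meridians.

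Several ingredients have precedents. Toledo [T] used totally geodesic divisors in arithmetic quotients to construct varieties with unusual fundamental groups. Morse theory for the distance function appears in this setting in [ACT] and [Be]. The control of inner products by congruences goes back to Millson [Mi]; see also [BHW]. Our chains of lines play the role of the bands in Rudolph's ribbon surfaces [Ru]. Kapovich and Kollár [KK] proved universality theorems for fundamental groups of singular varieties and of links, and Hu and Wu [HW] constructed projective surfaces with infinite fundamental group and no nontrivial finite quotients. The point here is to control $\pi_2$ of a smooth surface.

**Conventions.** We write $\mathbb B$ for the open unit ball in $\mathbb C^2$, $S^3$ for its boundary, and $\langle\ ,\ \rangle$ for the standard Hermitian product. "Convex" refers to the affine structure of $\mathbb C^2$. A *line* is a complex affine line that meets $\mathbb B$.

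## 2. Marked arrangements in the ball

We first define the spaces to be used, and establish two ways of deforming them.

**2.1. Definitions.** An *arrangement* is a set $\mathcal A$ of lines that is locally finite in $\mathbb B$. A *vertex* is a point of $\mathbb B$ lying on at least two lines. The *flats* are $\mathbb B$, the discs $L\cap\mathbb B$ for $L\in\mathcal A$, and the vertices.

A *marking* is a set $P$ of vertices. Let $M=M(\mathcal A,P)$ be the manifold obtained by blowing up $\mathbb B$ at the points of $P$ and deleting the proper transforms of the lines. For an open set $Q\subset\mathbb B$, let $M_Q$ be the part of $M$ lying over $Q$.

**Lemma 2.2.** *Let $Q\subset Q'$ be nonempty convex open subsets of $\mathbb B$. Suppose that only finitely many flats meet $Q'$, and that each of them meets $Q$. Then $M_Q\to M_{Q'}$ is a homotopy equivalence.*

*Proof.* Choose $c_F\in F\cap Q$ for each such flat $F$. Every $x\in Q'$ has a neighborhood meeting only the flats through $x$. If $x$ is not a vertex, consider on this neighborhood the constant map $c_F$, where $F$ is the smallest flat through $x$. If $x$ is a vertex, consider the identity map of a small ball about $x$.

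A partition of unity combines these into a smooth map $c\colon Q'\to Z$, where $Z\subset Q$ is compact and convex. The point $c(x)$ lies on every line through $x$, and $c(x)=x$ near the vertices.

The vector field $c(x)-x$ is thus tangent to the lines and vanishes near the vertices, so its flow lifts to $M$. For $t\ge0$, its trajectories satisfy
$$x(t)\in e^{-t}x(0)+(1-e^{-t})Z.$$
Hence the forward flow preserves $Q$ and $Q'$, and carries each compact subset of $Q'$ into $Q$. The inclusion is therefore a weak equivalence of manifolds. ∎

**2.3. Local models.** Let $Q$ be nonempty, convex and open. Shrinking $Q$ to a small round ball by Lemma 2.2, we find the following.

(i) If $Q$ meets no line, then $M_Q$ is contractible. If it meets exactly one, then $M_Q$ is homotopy equivalent to a meridian circle.

(ii) Suppose that $Q$ contains a vertex $p$ and meets only the $m$ lines through $p$. If $p$ is unmarked, then $M_Q\simeq S^1\times\bigvee^{m-1}S^1$. If $p$ is marked, then $M_Q$ is homotopy equivalent to the exceptional curve with $m$ points removed. In that case,
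$$\pi_1(M_Q)=\langle a_1,\dots,a_m\mid a_1\cdots a_m=1\rangle,\tag{1}$$
where the $a_j$ are meridians of the lines.

**Lemma 2.4.** *Let $S\subset S'$ be the unions of two finite families of convex open subsets of $\mathbb B$, and suppose that only finitely many lines meet $\overline{S'}$. Assume that, for each $x\in\overline{S'}\setminus S$, there is a point $c$ such that:*

- *$|c|<|x|$;*
- *$c$ lies on every line through $x$;*
- *$c$ lies in every member of either family that has $x$ on its boundary.*

*Then $M_S\to M_{S'}$ is a homotopy equivalence.*

*Proof.* The compact set $Z=\overline{S'}\setminus S$ contains no vertex, since $c\ne x$. A point $c$ satisfying the three conditions at $x$ also satisfies them near $x$. Cover $Z$ by finitely many such neighborhoods, with associated points $c_\alpha$. Put
$$\xi(y)=\sum_\alpha\varphi_\alpha(y)(c_\alpha-y),$$
where the smooth functions $\varphi_\alpha\geq0$ are supported in these neighborhoods and have positive sum on $Z$.

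This field is tangent to the lines meeting $\overline{S'}$ and vanishes near the vertices. Along the boundary of any member of the two families, it is zero or points strictly inward. So the forward flow preserves $M_S$ and $M_{S'}$.

On $Z$, the derivative of $|y|^2$ along $\xi$ is bounded above by a negative constant. After a fixed time, the flow has therefore carried all of $M_{S'}$ into $M_S$. ∎

**2.5. Gluing.** We use the following standard fact about graphs of spaces [SW]. Let a manifold $Z$ be the union of connected open sets $Z_1$ and $Z_2$. Suppose that $Z_1\cap Z_2$ is connected, aspherical, and $\pi_1$-injective in both. Then $Z_1$ and $Z_2$ are $\pi_1$-injective in $Z$. The Mayer–Vietoris sequence in the universal cover gives
$$H_k(\widetilde Z)\cong\bigoplus_{i=1,2}\mathbb Z\pi_1(Z)\otimes_{\mathbb Z\pi_1(Z_i)}H_k(\widetilde Z_i),\qquad k\ge2.\tag{2}$$
In particular, $Z$ is aspherical if $Z_1$ and $Z_2$ are.

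**2.6. Rational lines.** Let $E=\mathbb Q(\sqrt2,i)$, with ring of integers $\mathcal O$. Let $h$ be the Hermitian form on $E^3$ given by
$$h(v,v)=-\sqrt2\,|v_0|^2+|v_1|^2+|v_2|^2.$$
The map $z\mapsto[1:2^{1/4}z_1:2^{1/4}z_2]$ identifies $\mathbb B$ with the set of negative points of $h$ in $\mathbb{CP}^2$.

Call $z$ *rational* if $2^{1/4}z\in E^2$, and call a line rational if it contains two rational points. Rational points are dense in $\mathbb C^2$ and in each rational line. A rational line has the form $v^\perp$, with $v\in\mathcal O^3$ and $h(v,v)>0$.

The form $h$ becomes positive definite when $\sqrt2$ is replaced by $-\sqrt2$. Consequently, $h(v,v)\neq0$ for every nonzero $v\in E^3$.

## 3. The arrangement of a 2-complex

In this section, we realize an arbitrary presentation by a finite marked arrangement.

**Theorem 3.1.** *Let $Y$ be a finite connected 2-complex. There is a finite arrangement $\mathcal A$ of rational lines, no two meeting on $S^3$, and a nonempty marking $P$, such that:*

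(a) *$M(\mathcal A,P)\simeq Y\vee S^1$;*

(b) *every meridian is nonzero in $H_1(M(\mathcal A,P);\mathbb Q)$;*

(c) *the unmarked complement $M(\mathcal A',\emptyset)$ is aspherical for every $\mathcal A'\subset\mathcal A$.*

The construction occupies 3.2 and 3.3, and its properties are verified in 3.4–3.6.

**3.2. Generators and relators.** We may assume that $Y$ is a presentation complex, with generators $x_i$. Let $y_0$ be the generator of the extra circle, and rewrite the relators in the basis $y_0$, $y_i=x_iy_0$. Add a further generator $y'$ and the relator $y'y_0^{-1}$. Insert $y_0y_0^{-1}$ where needed to make every relator have length at least two. The resulting presentation complex is homotopy equivalent to $Y\vee S^1$. There is a homomorphism to $\mathbb Z$ taking all of its generators to $1$.

Choose small pairwise disjoint caps
$$\{z\in\overline{\mathbb B}:\operatorname{Re}\langle z,e\rangle\ge1-\tau\},\qquad e\in S^3,$$
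one for each generator and one for each relator. In a generator cap, place one rational line. In the cap of a relator of length $m$, place $m$ rational lines through a common point, and mark that point. We require the closed disc cut out by each line to lie in its cap and to miss the flat face. Lines close to $\langle z,e\rangle=1-\tau/2$ have this property.

Call this marked arrangement $(\mathcal A_0,P_0)$. The region outside the caps is convex and meets no line. By 2.3, the space $M_0=M(\mathcal A_0,P_0)$ is homotopy equivalent to a wedge of circles $y_i$ and of punctured spheres with groups (1).

Let $\Lambda\subset S^3$ be the link of $\mathcal A_0$. The map $\pi_1(S^3\setminus\Lambda)\to\pi_1(M_0)$ is onto. Indeed, a loop in a cap can be made to miss the exceptional curve. It can then be projected to the boundary of the cap from a point common to all lines of that cap, and pushed off the flat face.

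Suppose that the $j$-th letter of a relator is $y_i^{\pm1}$. Choose an arc $\alpha$ in $S^3$ from the $j$-th line of that relator to the line of $y_i$, with interior disjoint from $\Lambda$. By the preceding paragraph, we can arrange that the two meridians, joined along $\alpha$, are simultaneously conjugate to $a_j$ and $y_i$.

Take these arcs smooth, embedded, and pairwise disjoint. By Legendrian approximation [Ge, §3.3], we may also assume that
$$\langle\alpha',\alpha\rangle=0.$$
One starts with short Legendrian segments at the two ends and approximates the remainder, which preserves the classes just chosen.

**3.3. Necklaces.** Fix a large integer $k_0$. Let $\alpha$ be one of the arcs, running from $L$ to $L'$ and parametrized by arc length. Choose $k\in\{k_0,k_0+1\}$ so that $(-1)^{k+1}$ is the exponent of the corresponding letter. Let $k\varepsilon$ be the length of $\alpha$.

For $0\le j\le k$, choose a rational point $p_j\in\mathbb B$ within $\varepsilon^3$ of $\alpha(j\varepsilon)$, with $p_0\in L$ and $p_k\in L'$. For $1\le j\le k$, let $\ell_j$ be the line through $p_{j-1}$ and $p_j$. We call these lines the *beads* of the necklace, and we set $\ell_0=L$ and $\ell_{k+1}=L'$.

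Let $\mathcal A$ consist of $\mathcal A_0$ and all the beads. Let $P$ consist of $P_0$ and all the points $p_j$.

To locate the disc $D_j=\ell_j\cap\overline{\mathbb B}$, put $t_j=(j-\tfrac12)\varepsilon$. The segment $[p_{j-1},p_j]$ has midpoint $q=\alpha(t_j)+O(\varepsilon^2)$ and unit direction $u=\alpha'(t_j)+O(\varepsilon^2)$. The Legendrian condition gives $\langle q,u\rangle=O(\varepsilon^2)$. The round disc $D_j$ is centered at $q-\langle q,u\rangle u$. Therefore
$$D_j\text{ has center }\alpha(t_j)+O(\varepsilon^2)\text{ and radius }\varepsilon/2+O(\varepsilon^2).\tag{3}$$
In particular, $D_j$ lies within $O(\varepsilon^2)$ of $S^3$. Also, there is a constant $\kappa>0$ such that nonconsecutive discs are at least $\kappa\varepsilon$ apart.

A similar bound separates $D_j$ from $L$ when $j\ge2$. To see this, let $\lambda$ be an affine equation of $L$, and put $\lambda_1=d\lambda(\alpha'(0))$. The vector $\alpha'(0)$ spans the complex tangent line of $S^3$, and $L$ meets $\mathbb B$, so $\lambda_1\ne0$. On $D_j$, we have
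$$|\lambda|\ge|\lambda_1|(t_j-\varepsilon/2)-O(t_j^2).$$
Since $t_j\ge3\varepsilon/2$, this gives the bound for $t_j$ below a fixed small constant. Compactness gives it for the other $j$. The same argument applies at $L'$.

Put $\delta=k_0^{-4/3}$ and $\eta=k_0^{-5/3}$, so that $\varepsilon^2\ll\eta\ll\delta\ll\varepsilon$. Define the convex open sets
$$N_j=\{z\in\mathbb B:\operatorname{dist}(z,D_j)<\delta\},\qquad \mathbb B'=\{|z|<1-\eta\},$$
where distances are Euclidean. For large $k_0$, we have $k\geq3$, and the estimates above give:

(N1) The closures of two different sets $N_j$ meet only if the beads are consecutive in one necklace.

(N2) The only lines meeting $\overline{N_j}$ are $\ell_{j-1}$, $\ell_j$ and $\ell_{j+1}$.

(N3) The ball $\mathbb B'$ meets every flat of $\mathcal A_0$ and no bead. It meets each $N_j\cap N_{j+1}$, as well as $L\cap N_1$ and $L'\cap N_k$.

By (N2), the points of $P$ are the only intersection points of lines in $\overline{\mathbb B}$.

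**3.4. Decomposition of the complement.** Let $M$ denote either $M(\mathcal A,P)$ or one of the spaces $M(\mathcal A',\emptyset)$. We apply Lemma 2.4 with $S'=\mathbb B$, and with $S$ the union of $\mathbb B'$ and all the sets $N_j$.

A point $x\in\overline{\mathbb B}\setminus S$ lies on at most one line of $\mathcal A$. There are three cases.

- If $x$ lies on no line, take $c\in\mathbb B'$ in each of the at most two sets $N_j$ whose closure contains $x$.
- If $x$ lies on a line of $\mathcal A_0$, it lies in at most one $\overline{N_j}$. Take $c$ on that line, in $\mathbb B'$, and in this $N_j$ if there is one.
- If $x$ lies on a bead $\ell_j$, then $|x|=1$, and $x$ lies in at most one of $\overline{N_{j\pm1}}$. Take $c=p_{j-1}$ or $c=p_j$ accordingly.

Thus $M\simeq M_S$. The latter is obtained from $M_{\mathbb B'}$ by attaching the pairwise disjoint spaces $M_T$, where $T=N_1\cup\dots\cup N_k$ is the union over one necklace.

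The attaching region $M_{T\cap\mathbb B'}$ lies over a chain of convex sets. Only the first and last of these can meet a line. It is therefore homotopy equivalent to a wedge of the meridians $\mu$ of $L$ and $\nu$ of $L'$, joined along $\alpha$. A circle is omitted if its line is absent from the arrangement.

To identify $M_T$, use Lemma 2.2 to shrink $N_j$ to a thin convex neighborhood of $[p_{j-1},p_j]$. This neighborhood is the union of two convex open sets, each containing one endpoint and meeting only the lines through it. Their intersection meets no line other than $\ell_j$. Moreover, $M_{N_j\cap N_{j+1}}$ is equivalent to the local model $E_j$ at $p_j$. It follows that
$$M_T\simeq E_0\cup_{C_1}E_1\cup_{C_2}\cdots\cup_{C_k}E_k,\tag{4}$$
where the unions are homotopy pushouts. Here $C_j$ is a meridian of $\ell_j$, or a point if $\ell_j$ is absent.

**3.5. The marked complement.** In $M(\mathcal A,P)$, each $E_j$ is homotopy equivalent to a circle, on which the two meridians are mutually inverse. By (4), we have $M_T\simeq S^1$, with $\nu=\mu^{(-1)^{k+1}}$. Attaching $M_T$ therefore amounts to attaching one 2-cell, with relation $a_j=y_i^{\pm1}$ and the prescribed sign.

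By Lemma 2.2, $M_{\mathbb B'}\simeq M_0$. Replace each punctured sphere by the equivalent complex of the presentation (1). Then eliminate each generator $a_j$ together with its new 2-cell. What remains is the presentation complex chosen in 3.2. This proves (a).

Each meridian is conjugate to a generator of that presentation or to its inverse. This proves (b).

**3.6. The unmarked complements.** In $M(\mathcal A',\emptyset)$, each $E_j$ is a point, a circle, or a torus, and each $C_j$ is $\pi_1$-injective in its neighbors. So $M_T$ is aspherical by (4) and 2.5. The space $M_{\mathbb B'}$ is a wedge of unmarked local models, and is also aspherical.

Suppose that $L$ and $L'$ both belong to $\mathcal A'$. They lie in different caps, so $\pi_1(\mathbb B\setminus(L\cup L'))$ is free of rank two. The images of $\mu$ and $\nu$ in this group are independent in homology. Hence they do not commute, and they generate a free group of rank two.

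The map from $M_{T\cap\mathbb B'}$ to $\mathbb B\setminus(L\cup L')$ factors through every subspace of $M$ containing $M_{T\cap\mathbb B'}$. So the attaching region is $\pi_1$-injective in each such subspace. If at most one of $L$ and $L'$ is present, the same conclusion follows from linking numbers.

Attaching the spaces $M_T$ one at a time and using 2.5, we obtain (c). This completes the proof of Theorem 3.1. ∎

## 4. Arrangements in ball quotients

We now pass from the ball to an algebraic surface.

**Theorem 4.1.** *Let $Y$ be a finite connected 2-complex. There are a smooth complex projective surface $X$, a curve $C\subset X$, and a map $Y\to U=X\setminus C$ such that:*

(a) *$\pi_1(Y)\to\pi_1(U)$ is injective;*

(b) *the natural map $\mathbb Z\pi_1(U)\otimes_{\mathbb Z\pi_1(Y)}\pi_2(Y)\to\pi_2(U)$ is an isomorphism;*

(c) *$H_k(\widetilde U)=0$ for $k\ge3$.*

*In particular, $U$ is aspherical if and only if $Y$ is aspherical.*

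**4.2. Congruence subgroups.** Give $\mathbb B$ the complex hyperbolic metric $d$ with sectional curvatures in $[-4,-1]$; see [Go]. Write $B(p,r)$ for its open balls. Lines are totally geodesic. Automorphisms of $\mathbb B$ are projective, so they preserve lines and convex sets. In particular, every ball $B(p,r)$ is convex.

The group $U(h,\mathcal O)$ acts properly and cocompactly on $\mathbb B$ [BoH]. For $N\ge3$, its principal congruence subgroup $\Gamma$ of level $N$ is torsion-free and acts freely. By Kodaira's theorem, $\Gamma\backslash\mathbb B$ is a smooth projective surface.

Let $(\mathcal A,P)$ be as in Theorem 3.1. Write its lines as $v_i^\perp$, with $v_i\in\mathcal O^3$.

**Lemma 4.3.** *Given $R$, the following holds for all sufficiently large $N$. The lines of $\Gamma\mathcal A$ meeting any one ball of radius $R$ include at most one translate of each line of $\mathcal A$. They form an arrangement $g\mathcal A'$, where $\mathcal A'\subset\mathcal A$ and $g$ is an automorphism of $\mathbb B$.*

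*Proof.* Suppose that $(\gamma v_i)^\perp$ and $(\gamma'v_j)^\perp$ both meet the ball. The distance formula for lines gives
$$|h(\gamma v_i,\gamma'v_j)|^2\le h(v_i,v_i)\,h(v_j,v_j)\cosh^2(2R).$$
At the embeddings of $E$ where $h$ is definite, the Cauchy–Schwarz inequality gives a bound independent of $\gamma$ and $\gamma'$. Thus all conjugates of
$$h(\gamma v_i,\gamma'v_j)-h(v_i,v_j)\in N\mathcal O$$
are bounded by an explicit constant independent of $N$. When $N$ exceeds this constant, the difference is zero, as one sees by taking its norm.

For $i=j$, the vector $\gamma v_i-\gamma'v_i$ is then isotropic, and so vanishes by 2.6. This proves the first assertion.

The vectors $\gamma_iv_i$ that occur have the same Gram matrix as the corresponding $v_i$. By 2.6, they also satisfy the same linear relations. Witt's theorem extends $v_i\mapsto\gamma_iv_i$ to an isometry $g$ of $h$. ∎

**4.4. Clusters.** Applying an automorphism of $\mathbb B$ and conjugating $\Gamma$, we may assume that $0\in P$. Choose $\rho$ so that every flat of $\mathcal A$ meets $B(0,\rho)$.

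Distinct lines of $\mathcal A$ have no common point on $S^3$, so they diverge. Hence there is a $\sigma$ such that any point within distance $2\rho+2$ of two of these lines lies in $B(0,\sigma)$. Fix
$$s\ge4\rho+\sigma+3,$$
and take $N$ as in Lemma 4.3, with $R=5s$.

The arrangement $\Gamma\mathcal A$ is then locally finite. Set
$$M=M(\Gamma\mathcal A,\Gamma P),\qquad U=\Gamma\backslash M.$$
Thus $U=X\setminus C$, where $X$ is the blow-up of $\Gamma\backslash\mathbb B$ at finitely many points. The curve $C$ is the proper transform of the image of $\mathcal A$. It is closed and analytic, hence algebraic.

Let $p$ be a vertex of $\Gamma\mathcal A$, and let $g\mathcal A'$ be the set of lines meeting $B(p,5s)$. Since $p$ is a vertex of $g\mathcal A'$, we have $d(p,g0)<\rho$. So every flat of $g\mathcal A'$ meets $B(p,2\rho)$.

It follows that two vertices are either less than $2\rho$ apart or at least $5s$ apart. The first alternative is an equivalence relation, whose classes we call *clusters*. Choose one vertex $p$ in each cluster, and put
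$$W_p=B(p,2s).$$
These balls have disjoint closures. By Lemma 2.2, $M_{W_p}$ is equivalent to the complement of the finite arrangement $g\mathcal A'$, with the inherited marking. There are two possibilities.

*The cluster is unmarked.* Then $M_{W_p}\simeq M(\mathcal A',\emptyset)$, which is aspherical.

*The cluster contains a marked vertex $\gamma q$, with $q\in P$.* Then all lines of $\gamma\mathcal A$ meet $B(p,4\rho)$, so $g\mathcal A'=\gamma\mathcal A$. If $\gamma'q'$ is another marked vertex of the cluster, Lemma 4.3 gives $\gamma'L=\gamma L$ for every $L\in\mathcal A$. Hence $\gamma'0=\gamma0$, and so $\gamma'=\gamma$. The marking is therefore exactly $\gamma P$, and $M_{W_p}\simeq Y\vee S^1$. In this case, we choose $p=\gamma0$.

Thus $\Gamma$ permutes the balls of the marked clusters simply transitively. In either case, every meridian has infinite order in $\pi_1(M_{W_p})$, by linking numbers or by Theorem 3.1(b).

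For a flat $F$, let $m_F$ be its point closest to $0$. For each chosen vertex $p\ne0$, fix a number $r_p$ with
$$d(0,p)-s-1<r_p<d(0,p)-s.$$
Take these numbers distinct from one another and from all the numbers $d(0,m_F)$. Every vertex of the cluster of $p$ is at distance greater than $r_p$ from $0$.

**Lemma 4.5.** *Let $p\ne0$ be a chosen vertex.*

(a) *At most one line meets $W_p\cap B(0,r_p)$.*

(b) *If a line $L$ meets $\overline{W_p}$ and $m_L\notin W_p$, then $L$ meets $W_p\cap B(0,r_p)$.*

*Proof.* (a) Let $z$ be the point of the geodesic $[p,0]$ at distance $s$ from $p$. Suppose that $y\in L\cap W_p\cap B(0,r_p)$. Then $d(p,0)-d(y,0)>s$, and hence $d(p,y)>s$. So the Gromov product of $0$ and $y$ at $p$ exceeds $s$. Comparison with a triangle in the hyperbolic plane shows that $z$ is within distance $2$ of the geodesic $[p,y]$.

Both ends of $[p,y]$ are within $2\rho$ of $L$, and therefore so is the whole geodesic. Thus $d(z,L)\le2\rho+2$. If this held for two lines, then $z$ would lie in $B(g0,\sigma)$. This would give $s=d(p,z)<\rho+\sigma$, a contradiction.

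(b) Choose $x\in L\cap B(p,2\rho)$, and write $m=m_L$. Since $m\notin W_p$, the geodesic $[x,m]\subset L$ contains a point $y$ with $d(x,y)=2s-2\rho$. This point lies in $W_p$.

The right angle at $m$ gives $\cosh d(0,x)\ge\cosh d(0,m)\cosh d(m,x)$. Hence $d(0,x)\ge d(0,m)+d(m,x)-2$. It follows that
$$d(0,y)\le d(0,m)+d(m,x)-(2s-2\rho)<d(0,p)+4\rho+2-2s<r_p.\qquad∎$$

**4.6. An exhaustion of the ball.** Call a line $L$ *free* if $m_L$ lies neither in $W_0$ nor in a ball $W_p$ with $r_p<d(0,m_L)$.

Let $L$ be free. Then $m_L$ is not a vertex. It is not in $\overline{W_0}$, since every line meeting $\overline{W_0}$ meets $B(0,\rho)$. If $m_L\in\overline{W_p}$, then $d(0,m_L)<r_p$; this follows from the definition when $m_L\in W_p$, and from Lemma 4.5(b) otherwise.

The points $m_L$ form a closed discrete set. We may therefore choose, for each free line $L$, a ball $V_L$ of radius less than $1$ about $m_L$ such that:

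- the closures $\overline{V_L}$ are pairwise disjoint and miss $\overline{W_0}$;
- $\overline{V_L}$ meets no line other than $L$;
- for each $p\ne0$, either $\overline{V_L}$ misses $\overline{W_p}$, or $\overline{V_L}\subset B(0,r_p)$.

Assign to $V_L$ a number $r_L<d(0,m_L)$ such that $B(0,r_L)$ meets $V_L$. We may take all the numbers $r_p$ and $r_L$ to be distinct. They exceed $2s$, and only finitely many lie below any given bound.

List the balls $W_p$, for $p\ne0$, and the balls $V_L$ as $Q_1,Q_2,\dots$, so that their assigned numbers satisfy $r_1<r_2<\cdots$. Put $Q_0=W_0$ and $r_0=2s$. By construction and Lemma 4.5, we have:

(E1) If $i<j$ and $\overline{Q_i}$ meets $\overline{Q_j}$, then $\overline{Q_i}\subset B(0,r_j)$.

(E2) For $j\ge1$, the convex set $Q_j\cap B(0,r_j)$ is nonempty and meets at most one line.

(E3) For $j\ge1$, a flat $F$ meeting $\overline{Q_j}$ either meets $Q_j\cap B(0,r_j)$ or has $m_F\in Q_j$.

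(E4) Each point $m_F$ lies in $Q_0$, or in some $Q_j$ with $r_j<d(0,m_F)$.

**4.7. Proof of Theorem 4.1.** Set
$$S_n=B(0,r_n)\cup Q_1\cup\dots\cup Q_n,\qquad S_n'=B(0,r_{n+1})\cup Q_1\cup\dots\cup Q_n.$$

We first check that Lemma 2.4 applies to $S_n\subset S_n'$. Let $x\in\overline{S_n'}\setminus S_n$, and let $F$ be the smallest flat through $x$. By (E1), the point $x$ lies on the boundary of at most one $Q_j$ with $1\le j\le n$.

If it lies on such a boundary, (E3) provides a point $c\in F\cap Q_j$ closer to $0$ than $x$. If it does not, then $d(0,x)\le r_{n+1}$. In that case, (E4) gives $m_F\in S_n$, so $m_F\ne x$, and we take $c=m_F$. Hence
$$M_{S_n}\simeq M_{S_n'}.\tag{5}$$

Next, $S_{n+1}=S_n'\cup Q_{n+1}$. By (E1), the intersection of these two sets is $Q_{n+1}\cap B(0,r_{n+1})$. By (E2) and 2.3, the part of $M$ over this intersection is either contractible or equivalent to the meridian of a line $L$.

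We claim that each $M_{Q_j}$ with $j\le n$ is $\pi_1$-injective in $M_{S_n}$, and that 2.5 applies to each successive gluing. The first assertion is clear for $n=0$; assume it for $n$. Only the meridian case of the next gluing needs discussion.

The meridian has infinite order in $M_{Q_{n+1}}$, by 4.4 or 2.3(i). On the other side, $d(0,m_L)<r_{n+1}$, so (E4) places $m_L$ in some $Q_j$ with $j\le n$. All meridians of $L$ over the convex set $B(0,r_{n+1})$ are conjugate there. So our meridian is conjugate to one in $M_{Q_j}$, where it has infinite order. By the inductive hypothesis and (5), it has infinite order in $M_{S_n'}$. Thus 2.5 applies, and the claim follows.

Since the sets $S_n$ exhaust $\mathbb B$, each $M_{Q_j}$ is $\pi_1$-injective in $M$. As $M$ covers $U$, the composite
$$Y\subset Y\vee S^1\simeq M_{W_0}\longrightarrow U$$
is injective on $\pi_1$. This proves (a).

Let $k\ge2$. Apply (2) at each stage and pass to the direct limit. We find that $H_k(\widetilde U)=H_k(\widetilde M)$ is the direct sum of the groups $H_k$ of the components of the preimages of the $M_{Q_j}$. These components are universal covers. They are contractible unless $Q_j$ is the ball of a marked cluster.

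The group $\pi_1(U)$ permutes the components over the marked clusters transitively, with stabilizer $\pi_1(M_{W_0})$. Using (2) once more, for $Y\vee S^1$, we obtain
$$H_k(\widetilde U)\cong\mathbb Z\pi_1(U)\otimes_{\mathbb Z\pi_1(Y)}H_k(\widetilde Y),\qquad k\ge2.$$
This proves (b) and (c). The last assertion follows from the theorems of Hurewicz and Whitehead. ∎

## 5. Applications

We conclude with the consequences of Theorem 4.1 for decision problems.

**5.1. Algorithms.** Varieties will be given by equations with coefficients in $\overline{\mathbb Q}\subset\mathbb C$. We use two results of Collins and Miller [CM]:

(i) No algorithm decides whether a finite connected 2-complex is aspherical.

(ii) There is a finite aspherical 2-complex whose fundamental group has unsolvable word problem.

We also use the fact that first-order statements about the real numbers are decidable. Furthermore, a semialgebraic set defined over the real algebraic numbers can be effectively triangulated, and so replaced by a homotopy equivalent finite complex [BPR]. Finally, if two finite complexes are homotopy equivalent, an exhaustive search through simplicial maps and homotopies will confirm this.

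**Theorem 5.2.** *There is no algorithm which, given a smooth projective surface $X$ and a curve $C\subset X$, decides whether $X\setminus C$ is a $K(\pi,1)$ space.*

*Proof.* By 5.1(i) and Theorem 4.1, it suffices to compute from $Y$ a pair whose complement is homotopy equivalent to the surface $U$ of Section 4. We do this in four steps.

*Step 1.* Enumerate the rational marked arrangements made of lines in disjoint caps and necklaces joining different caps, as in Section 3, together with rational numbers $\delta$ and $\eta$. Require at least three beads in each necklace. Conditions (N1)–(N3) are decidable, and by 3.4 and 3.6 they imply Theorem 3.1(c).

Condition 3.1(b) can be checked from a triangulation, and 3.1(a) can be confirmed by a search. Running these searches in parallel, we eventually find an arrangement satisfying Theorem 3.1.

*Step 2.* The conditions on $\rho$ and $\sigma$ are semialgebraic in $e^\rho$ and $e^\sigma$, once the constant $2$ is enlarged to $\log 8$. So suitable values can be found. The proof of Lemma 4.3 then gives an explicit level $N$.

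*Step 3.* Search for a radius $t$ and finitely many $\Gamma$-translates of $B(0,t)$ that cover $\overline{B(0,t+\log 2)}$. The search ends by cocompactness. The set $\Gamma B(0,t)$ is then open and closed, so it equals $\mathbb B$.

The elements of $\Gamma$ moving $0$ a bounded distance have entries that are bounded at every embedding of $E$, and can be listed. Thus $U$ is given by finitely many explicit semialgebraic charts and transition maps. A semialgebraic partition of unity embeds it as a semialgebraic set. We obtain a finite complex $K\simeq U$.

*Step 4.* Enumerate all pairs $(X',C')$ over $\overline{\mathbb Q}$ consisting of a smooth projective surface and a curve. Search in parallel for a homotopy equivalence $X'\setminus C'\simeq K$.

This search also ends. Indeed, let the coefficients of the equations of $(X,C)$ vary. By Hardt's triviality theorem [BPR], the topological type of the pair is constant on the pieces of a finite semialgebraic partition of the parameter space, defined over the real algebraic numbers. We may refine the partition so that smoothness and dimensions are constant on each piece. The piece containing $(X,C)$ contains a point with algebraic coordinates. ∎

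**Corollary 5.3.** *Asphericity is undecidable for smooth complex affine varieties of dimension four.*

*Proof.* We use Jouanolou's device [J]. Let $U=X\setminus C$, and choose an ample line bundle $H$ with $H(-C)$ globally generated. Three general sections of $H$ vanishing on $C$ have no common zero on $U$. The nonvanishing locus of each is affine, so they define an affine morphism $U\to\mathbb{CP}^2$.

The complement of the incidence divisor in $\mathbb{CP}^2\times(\mathbb{CP}^2)^*$ is an affine variety, and it is a bundle of affine planes over $\mathbb{CP}^2$. Its pullback to $U$ is therefore a smooth affine fourfold, homotopy equivalent to $U$. The search in Step 4 can now be run over affine fourfolds. ∎

**Example 5.4.** Apply Theorem 4.1 to the complex in 5.1(ii). We obtain an aspherical smooth quasi-projective surface whose fundamental group has a finitely generated subgroup with unsolvable word problem. The word problem of the surface's group is then unsolvable as well.
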